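\documentclass{llncs}
\usepackage{amsmath,amssymb,bm,enumitem}
\setlist[enumerate]{label=\textup{(}\emph{\roman*}\textup{)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cPlus}{\mathbin{\bm{+}}}
\newcommand{\cTimes}{\bullet}
\newcommand{\Down}{\mathord{\Downarrow}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\Shove}{\mathrm{Shove}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Primes}{\mathrm{Primes}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\cmp}[1]{\overline{#1}}

\begin{document}
\title{Maximum and Cardinality in Numerical Set-Expressions}
\author{Claude}
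\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{numerical set-expression}, or \emph{circuit}, combines sets of
natural numbers by means of the Boolean operations and a chosen stock of
further gates. Pratt-Hartmann and D\"untsch showed that the downward
closure, the maximum and the cardinality of a set cannot be defined from
continuous gates and predicates. We determine exactly which collections of
additional gates make each of these functions definable. We then answer
their question whether cardinality defines the maximum: it does in
arithmetic circuits, and it does not in additive circuits, even with
arbitrary predicates. Finally, we characterize the predicates definable by
arithmetic circuits, with and without cardinality gates, and the
number-valued functions definable with such gates.
\end{abstract}

\section{Introduction}
Write $\bbP$ for the set of all subsets of $\N=\set{0,1,\ldots}$, and call a
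function $\bbP^n\to\bbP$ a \emph{set-function}. Given a collection $\cO$ of
set-functions, an \emph{$\cO$-circuit} is a term built from variables, the
constants $\emptyset$, $\N$ and $\set{m}$ ($m\in\N$), the Boolean operations,
and the members of $\cO$. The operations occurring in it are its
\emph{gates}, and the function it computes is said to be
\emph{$\cO$-definable}. The basic gates are
\[
s\cPlus t=\set{a+b\mid a\in s,\ b\in t},\qquad
s\cTimes t=\set{ab\mid a\in s,\ b\in t}.
\]
Circuits over $\cPlus$ are called \emph{additive}, and circuits over $\cPlus$
and $\cTimes$ \emph{arithmetic}.

Our subject is the definability of functions which must inspect the whole of
their argument. For finite $s$, put
\[
\Max(s)=\set{\max s},\qquad \Card(s)=\set{|s|},\qquad
\Sum(s)=\set{\textstyle\sum_{a\in s}a},
\]
with $\Max(\emptyset)=\emptyset$; on infinite sets, all three take the value
$\N$. Further, put
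\[
\Down(s)=\set{m\mid m\le a\text{ for some }a\in s},\qquad
\Shove(s)=\set{a-\min s\mid a\in s}.
\]
A \emph{predicate} is a set-function whose values lie among $\set{0}$ (true)
and $\emptyset$ (false). Examples are the tests $\varepsilon$ for emptiness
and $\Fin$ for finiteness. We write $\cP$ for the collection of all
predicates, and $\cU$ for the collection of all set-functions continuous in
the Cantor topology.

Additive circuits go back to Stockmeyer and Meyer~\cite{SM}, and arithmetic
circuits to McKenzie and Wagner~\cite{MW}. Most later work concerns the
complexity of decision problems; see, for example, \cite{Barth,Sacher}. The
definability of functions was taken up by Pratt-Hartmann and
D\"untsch~\cite{PDcie,PD}, whose notation we follow. Their central result is
that $\Down$, $\Max$ and $\Card$ are not
$(\cU,\cP)$-definable~\cite[Theorem~3]{PD}, and so not definable by
arithmetic circuits. They prove the same for
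$\Shove$~\cite[Theorem~5]{PD}, and show that $\Card$ is not
$(\cPlus,\cTimes,\Down,\cP)$-definable~\cite[Theorem~13]{PD}. In the other
direction, they treat only additive circuits with unnested
$\Card$-gates~\cite[Theorem~14]{PD}, and they ask whether $\Down$ or $\Max$
is $(\cPlus,\cTimes,\Card,\cP)$-definable, or even
$(\cPlus,\Card)$-definable. They also ask whether an arithmetic circuit can
define a numerical function with an exponential lower bound. On the side of
predicates, Pauly~\cite{Pauly} observed that arithmetic circuits define only
functions of finite level of discontinuity, which rules out $\Fin$.

We give the central result of~\cite{PD} its final form: for an
\emph{arbitrary} collection $\cO$, Theorem~\ref{thm:main} states necessary
and sufficient conditions for each of $\Down$, $\Max$, $\Card$ and $\Shove$
to be $(\cU,\cP,\cO)$-definable. We also answer the questions just
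mentioned. Neither $\Down$ nor $\Max$ is $(\cPlus,\Card,\cP)$-definable; both
are $(\cPlus,\cTimes,\Card)$-definable; and every computable function is
majorized by one that an arithmetic circuit defines. The positive answers
come from a simulation of oracle machines, which leads to exact descriptions
of the definable predicates and of the number-valued
$(\cPlus,\cTimes,\Card)$-definable functions.

Some of the tools are borrowed. The topological arguments are related to the
basis theorems for discontinuous functions of Solecki~\cite{Solecki} and of
Carroy and Miller~\cite{CM}, who treat, among other things, functions on the
rationals. Those theorems compare single functions under embeddings, whereas
we need properties preserved by composition. The simulation combines the
usual tableau of a computation with G\"odel's use of the Chinese remainder
theorem. Je\.z and Okhotin~\cite{JO} earlier simulated machines by
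\emph{systems of equations} between circuits; here there is a single circuit
and no equation to solve.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:top} deals with
arbitrary gates, and Section~\ref{sec:add} with additive circuits.
Section~\ref{sec:sim} contains the simulation, and Section~\ref{sec:card} its
consequences for circuits with $\Card$. Section~\ref{sec:concl} sums up and
says what is left open.

\section{Preliminaries}\label{sec:prelim}
Intervals are intervals of integers, and $s_{|m}=s\cap[0,m]$; this notation
is applied to tuples coordinatewise. Distinct tuples
$\vec s,\vec t\in\bbP^n$ are at distance $1/(m+1)$, where $m$ is least with
$\vec s_{|m}\ne\vec t_{|m}$. The space $\bbP^n$ is compact, and its balls are
clopen. A set-function $F$ is continuous just in case, for each $m$, the
truth of $m\in F(\vec s)$ is determined by $\vec s_{|h}$ for some $h$
depending only on $m$. A continuous map $\bbP^m\to\bbP^n$ is a tuple of gates
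from $\cU$. We identify a binary word of length $j$ with a subset of
$[0,j-1]$, and write $Q$ for the set of finite members of $\bbP$.

We use the following facts from~\cite{PD}, to whose arXiv version all
numbers refer.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Arithmetic circuits define the set $\Primes$ of primes, the set
$\Pow_p$ of powers of a prime $p$, and each residue class
$\Res_{m,k}=\set{m}\cTimes\N\cPlus\set{k}$ (Sections~1 and~3).
\item Let $s\circ t=(s\setminus\set{0})\cTimes(t\setminus\set{0})$. Then
$\cTimes$ is $(\circ,\varepsilon)$-definable (Section~3). If $o$ is $\cPlus$,
$\circ$ or a Boolean operation, then $o(\vec s)_{|m}$ can be computed from
$m$ and $\vec s_{|m}$.
\item If $\cO$ contains $\cPlus$ and one of $\cTimes$, $\varepsilon$, then the
$\cO$-definable functions are closed under definition by cases on the
emptiness of an $\cO$-definable function (Lemmas~1 and~2).
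\item $\Down$ is $(\cPlus,\Max)$-definable. $\Max$ is
$(\cPlus,\Down,\Card)$-definable and $(\cPlus,\cTimes,\Down)$-definable, but
not $(\cPlus,\Down,\cP)$-definable (Lemma~6, Theorem~12, Corollary~5).
\end{enumerate}

\section{Circuits with continuous gates and predicates}\label{sec:top}
\subsection{Two obstructions to definability}
A subset of $\bbP^n$ is \emph{crowded} if it is non-empty and has no isolated
point. The set $Q$ is crowded, and so is the image of any crowded set under a
continuous injection. Call a set-function $F$ \emph{rough} if there is a
crowded set $D$ over which the graph
$\set{(\vec s,F(\vec s))\mid\vec s\in D}$ is discrete. The \emph{cluster set}
$\Cl(F,\vec s)$ consists of the limits of the convergent sequences
$F(\vec s_j)$ with $\vec s_j\to\vec s$. We show that neither roughness nor
large cluster sets can be created by composing gates. The first lemma is a
standard Cantor scheme construction (compare \cite[Theorem~2.7]{CP}).

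\begin{lemma}\label{lem:scheme}
Let $D\subseteq\bbP^n$ be crowded, and let $\pi:\bbP^n\to\bbP^m$ be
continuous and constant on no non-empty relatively open subset of $D$. Then
there is a continuous $H:\bbP\to\bbP^n$ such that $H(Q)\subseteq D$ and
$\pi H$ is injective.
\end{lemma}
\begin{proof}
For each binary word $w$ we choose a point $p_w\in D$ and a ball
$O_w\ni p_w$ of diameter at most $1/(|w|+1)$. For the empty word, take any
point of $D$ and the whole space. Given $p_w$ and $O_w$, put $p_{w0}=p_w$ and
pick $p_{w1}\in D\cap O_w$ with $\pi(p_{w1})\ne\pi(p_w)$. By continuity,
there are sufficiently small balls $O_{w0},O_{w1}\subseteq O_w$ around these
points with disjoint images under $\pi$. Let $H(s)$ be the unique point lying
in $O_w$ for every initial segment $w$ of $s$. Then $H$ is continuous and
$\pi H$ is injective. If $s$ is finite, $H(s)=p_w$ for all long enough
initial segments $w$.\qed
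\end{proof}

\begin{lemma}\label{lem:rough}
Continuous functions and predicates are not rough. If no gate of a circuit is
rough, then neither is the function it defines.
\end{lemma}
\begin{proof}
The graph of a continuous function over $D$ is homeomorphic to $D$. If a
predicate had a discrete graph over a crowded set $D$, it would be constant
on a punctured neighbourhood in $D$ of any point. That neighbourhood is
crowded, so this is impossible. For the last statement we need two
observations.

(a) \emph{If $o$ is not rough and $\pi$ is continuous, then $o\pi$ is not
rough.} Suppose $o\pi$ has a discrete graph over a crowded set $D$. Then
$\pi$ is constant on no non-empty relatively open subset of $D$, so
Lemma~\ref{lem:scheme} provides $H$. By compactness, $\pi$ maps $H(\bbP)$
homeomorphically onto its image. The graph of $o$ over the crowded set
$\pi H(Q)$ is therefore homeomorphic to that of $o\pi$ over $H(Q)$, and is
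discrete. So $o$ is rough.

(b) \emph{If $F$ is not rough, every crowded set $D$ has a subset over which
the graph of $F$ is crowded.} Let $\Gamma$ be the graph over $D$. If the
isolated points of $\Gamma$ were dense in $\Gamma$, their projections would
be dense in $D$. They would thus form a crowded set with a discrete graph.
Hence some non-empty open subset of $\Gamma$ has no isolated point.

Now list the sub-circuits $\tau_1,\ldots,\tau_r$ of the given circuit
$\tau=\tau_r$, each after its arguments, and put
$\Phi_i(\vec s)=(\vec s,\tau_1(\vec s),\ldots,\tau_i(\vec s))$. Given a
crowded set $D_0$, we find $D_0\supseteq D_1\supseteq\cdots\supseteq D_r$
with each $\Phi_i(D_i)$ crowded. Indeed, $\tau_i=F\Phi_{i-1}$, where $F$ is a
constant, a projection, or a gate applied to projections. By (a), $F$ is not
rough, and (b), applied to $F$ and $\Phi_{i-1}(D_{i-1})$, gives $D_i$. The
graph of $\tau$ over $D_r$ is a continuous injective image of $\Phi_r(D_r)$,
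and hence crowded. So the graph over $D_0$ is not discrete.\qed
\end{proof}

\begin{lemma}\label{lem:cluster}
If all cluster sets of all gates of a circuit are finite
\textup{(}countable\textup{)}, then so are all cluster sets of the function
it defines.
\end{lemma}
\begin{proof}
Let $\tau=o(\tau_1,\ldots,\tau_m)$. Along any sequence $\vec s_j\to\vec s$ we
may pass to a subsequence on which every $\tau_i(\vec s_j)$ converges. Hence
$\Cl(\tau,\vec s)$ lies in the union of the sets $\Cl(o,\vec y)$ for
$\vec y\in\prod_i\Cl(\tau_i,\vec s)$. The lemma follows by induction.\qed
\end{proof}

\subsection{Exact conditions for definability}
For the functions that concern us, there are no other obstructions.

\begin{theorem}\label{thm:main}
Let $\cO$ be any collection of set-functions.
\begin{enumerate}
\item $\Down$ is $(\cU,\cP,\cO)$-definable if and only if $\cO$ contains a
rough function. The same holds for $\Max$.
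\item $\Card$ is $(\cU,\cP,\cO)$-definable if and only if $\cO$ contains a
rough function and a function with an infinite cluster set.
\item $\Shove$ is $(\cU,\cP,\cO)$-definable if and only if $\cO$ contains a
function with an uncountable cluster set.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $s_j\to s$, where all these sets are finite and non-empty and
$s_j\ne s$. Then $\max s_j\to\infty$, and eventually $s_j\supsetneq s$. So
$\Down(s_j)\to\N$, $\Max(s_j)\to\emptyset$, and eventually
$|s|\notin\Card(s_j)$. Thus $\Down$, $\Max$ and $\Card$ have discrete graphs
over $Q\setminus\set{\emptyset}$, and are rough. Considering the sequences
$t\cPlus\set{j}\to\emptyset$, we see that $\Cl(\Card,\emptyset)$ contains all
singletons, and that $\Cl(\Shove,\emptyset)$ contains all sets $t$ with
$0\in t$. The cluster sets of gates in $\cU\cup\cP$ have at most two members.
The conditions are therefore necessary, by Lemmas~\ref{lem:rough}
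and~\ref{lem:cluster}.

We turn to sufficiency. By (F3), the empty set and the infinite sets may be
treated as separate cases whenever convenient.

(\emph{i}) Let $o\in\cO$ have a discrete graph over the crowded set $D$.
Apply Lemma~\ref{lem:scheme} with $\pi$ the identity, and put $K=oH$. Then
$K$ is $(\cU,o)$-definable, and its graph over $Q$ is discrete. So for each
$q\in Q$ there is a number $h(q)$ such that $(q,K(q))$ is the only point
$(s,y)$ of this graph with
\begin{equation}\label{eq:isolate}
s_{|h(q)}=q_{|h(q)}\quad\text{and}\quad y_{|h(q)}=K(q)_{|h(q)}.
\end{equation}
For arbitrary $s,y\in\bbP$, let $G(s,y)$ be the set of those $m$ for which
\eqref{eq:isolate} fails with $q=s\cap[0,m-1]$. Each $m$ involves only
finitely many $q$, so $G$ is continuous. For finite $s$, we have
$m\notin G(s,K(s))$ if and only if $s=s\cap[0,m-1]$. Thus
$G(s,K(s))=\Down(s)$. Applying the continuous gate
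$y\mapsto\set{m\in y\mid m+1\notin y}$, we obtain $\Max(s)$.

(\emph{ii}) By (\emph{i}), we may use $\Max$. Let $o\in\cO$, with
$\Cl(o,\vec p)$ infinite. There are pairwise disjoint clopen sets
$V_0,V_1,\ldots$, each meeting $\Cl(o,\vec p)$. For all $k$ and $m$, choose
$\vec p_{k,m}$ within $1/(m+1)$ of $\vec p$ such that
$o(\vec p_{k,m})\in V_k$. Put $H(s,\emptyset)=\vec p$, and for
$y\ne\emptyset$ put $H(s,y)=\vec p_{k,m}$, where $m=\min y$ and
$k=|s_{|m}|$. Then $H$ is continuous, as is $E(z)=\set{k\mid z\in V_k}$. For
finite, non-empty $s$,
\[
\Card(s)=E\bigl(o(H(s,\Max(s)))\bigr).
\]

(\emph{iii}) Let $o\in\cO$, with $C=\Cl(o,\vec p)$ uncountable. An
uncountable subset of $\bbP$ has at least two condensation points. We can
therefore choose clopen sets $V_w$, for all binary words $w$, such that
$V_w\cap C$ is uncountable and $V_{w0},V_{w1}$ are disjoint subsets of $V_w$.
The function
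\[
E(z)=\set{j\mid z\in V_{w1}\text{ for some $w$ of length $j$}}
\]
is continuous, and if $z\in V_w$ then $w$ is an initial segment of $E(z)$.
Choose $\vec p_w$ within $1/(|w|+1)$ of $\vec p$ such that
$o(\vec p_w)\in V_w$. Put $H(\emptyset)=\vec p$, and for $s\ne\emptyset$ put
$H(s)=\vec p_w$, where $w$ is the initial segment of $\Shove(s)$ of length
$\min s$. Then $H$ is continuous. So is
$G(s)=\Shove(s)\cap(s\cPlus\N)$, since $s_{|2j}$ determines whether
$j\in G(s)$. For non-empty $s$,
\[
\Shove(s)=\bigl(E(o(H(s)))\setminus(s\cPlus\N)\bigr)\cup G(s).
\]
This completes the proof.\qed
\end{proof}

The case $\cO=\emptyset$ gives Theorems~3 and~5 of~\cite{PD}. The following
corollary strengthens both of these, and also Theorem~13 of that paper.

\begin{corollary}\label{cor:top}
\begin{enumerate}
\item None of $\Down$, $\Max$, $\Card$ is $(\cU,\cP,\Shove)$-definable.
\item $\Card$ is not $(\cU,\cP,\Down,\Max,\Sum)$-definable.
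\item $\Shove$ is not $(\cU,\cP,\Down,\Max,\Sum,\Card)$-definable.
\end{enumerate}
\end{corollary}
\begin{proof}
$\Shove$ is continuous away from $\emptyset$, and a crowded set remains
crowded when a point is removed. So $\Shove$ is not rough. If $o$ is $\Down$,
$\Max$ or $\Sum$, then $\Cl(o,s)\subseteq\set{o(s),\emptyset,\N}$. The
cluster sets of $\Card$ contain only singletons, $\emptyset$ and $\N$.\qed
\end{proof}

\section{Additive circuits with $\Card$}\label{sec:add}
Since $\Card$ is rough, it defines $\Max$ with the help of continuous gates
and predicates. We now show that addition is not enough help. We feed the
circuit a set whose large elements it is unable to tell apart.

Fix $k$, put $B=k+2$, and write numbers in base $B$, the digit in position
$i$ being the coefficient of $B^i$. For $1\le d\le k$, call a number
\emph{$d$-small} if it is less than $B^{k+1}$ and its digits in positions
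$d,\ldots,k$ have sum at most $d$. Call a set \emph{$d$-thin} if it consists
of $d$-small numbers and is invariant under all permutations of the digits in
positions $d,\ldots,k$. A set is \emph{$d$-tame} if it or its complement is
$d$-thin. These properties persist when $d$ is increased. Every subset of
$[0,B^d-1]$ is $d$-thin, and a $d$-thin set has at most
$B^d(k+1)^d<B^{2d}$ elements.

\begin{lemma}\label{lem:tame}
Let $X$ and $Y$ be $d$-tame, let $e=d(2d+3)$, and suppose $k\ge e$. Then
$\cmp X$, $X\cup Y$, $X\cap Y$, $\Card(X)$ and $X\cPlus Y$ are $e$-tame.
\end{lemma}
\begin{proof}
The $d$-thin sets are closed under union, intersection and difference, so the
$d$-tame sets form a Boolean algebra. The set $\Card(X)$ is either $\N$ or a
subset of $[0,B^{2d}-1]$. It remains to consider $X\cPlus Y$, with $X$ and
$Y$ non-empty.

When $d$-small numbers $a$ and $b$ are added, there is no carry out of any
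position from $d$ upwards, because $2d+1<B$. This has three consequences. The
digits of $a+b$ in those positions have sum at most $2d+1$; each of them is
at least the corresponding digit of $a$; and $\pi(a+b)=\pi(a)+\pi(b)$ for
every permutation $\pi$ of the positions $d+1,\ldots,k$. In particular, if
$X$ and $Y$ are $d$-thin, then $X\cPlus Y$ is $(2d+1)$-thin.

Otherwise we may suppose that $\cmp X$ is $d$-thin. Let
$Z=\cmp{X\cPlus Y}$. Thus $n\in Z$ if and only if $n-y\in\cmp X$ for all
$y\in Y$ with $y\le n$. We show that $Z$ is $e$-thin.

\emph{Case 1: $\cmp Y$ is $d$-thin.} If $n\in Z$, then
$n+1\le|\cmp X|+|\cmp Y|<2B^{2d}$. So $Z\subseteq[0,B^e-1]$.

\emph{Case 2: $Y$ is $d$-thin and has an element $y\ge B^d$.} Between $1$ and
$d$ of the digits of $y$ in positions $d,\ldots,k$ are non-zero. For
$1\le j\le 2d+2$, move them into the block of positions $[jd,(j+1)d-1]$,
obtaining $y_j\in Y$ with $y_j<B^e$. Suppose $n\in Z$ and $n\ge B^e$. For
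each $j$, the number $n$ is the sum of the $d$-small numbers $y_j$ and
$n-y_j$. So $n$ has a non-zero digit in each of the $2d+2$ blocks, although
these digits have sum at most $2d+1$. Hence again $Z\subseteq[0,B^e-1]$.

\emph{Case 3: $Y\subseteq[0,B^d-1]$.} Let $\pi$ permute the positions
$d+1,\ldots,k$; it fixes all numbers below $B^d$. If $n\in Z$ and $n\ge B^d$,
then $n-y\in\cmp X$ for every $y\in Y$. So $n$ is $(2d+1)$-small, and
$\pi(n)-y=\pi(n-y)\in\cmp X$ for every $y\in Y$, whence $\pi(n)\in Z$. Thus
$Z$ is $(2d+1)$-thin.\qed
\end{proof}

\begin{theorem}\label{thm:add}
Let $F:\bbP\to\bbP$ satisfy $F(s)\ne\emptyset$ and $\min F(s)\ge\max s$ for
all finite, non-empty $s$. Then $F$ is not $(\cPlus,\Card,\cP)$-definable. In
particular, none of $\Max$, $\Down$, $\Sum$ is so definable.
\end{theorem}
\begin{proof}
Let $\tau(x)$ be a $(\cPlus,\Card,\cP)$-circuit, and put
$s_k=\set{B^0,B^1,\ldots,B^k}$. For large $k$, the set $s_k$, the constants
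in $\tau$ and both possible values of a predicate are $1$-tame. By
Lemma~\ref{lem:tame} and induction, there is a number $d$, depending only on
$\tau$, such that $\tau(s_k)$ is $d$-tame for all large $k$. Take $k>2d$.

Every non-empty $d$-tame set has an element below $B^{2d}$. If the set is
$d$-thin, take any element and move its non-zero digits from positions
$d,\ldots,k$ into $[d,2d-1]$. Otherwise, the set omits fewer than $B^{2d}$
numbers. Since $\max s_k=B^k$, it follows that $\tau(s_k)\ne F(s_k)$. For the
last statement, take $F$ to be $\Max$, the complement of $\Down$, or
$\Sum$.\qed
\end{proof}

The same proof applies to $s\mapsto\set{\max s-1}$, and so removes the
restriction on nesting from~\cite[Theorem~14]{PD}. Together with (F4) and
Corollary~\ref{cor:top}\,(\emph{ii}), the theorem settles all dependencies
among the three gates.

\begin{corollary}
Over additive circuits, with or without predicates, $\Max$ defines $\Down$,
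and $\Down$ together with $\Card$ defines $\Max$. Every dependency among
$\Down$, $\Max$ and $\Card$ follows from these two.
\end{corollary}

\section{Arithmetic circuits and oracle machines}\label{sec:sim}
Multiplication changes the picture, because it allows one circuit to carry
out infinitely many computations side by side.

\subsection{Layers}
Put $\langle t,u\rangle=3^t(3u+1)$. These numbers are distinct, and make up
the set $A=\Res_{3,1}\cTimes\Pow_3$ of numbers whose last non-zero ternary
digit is $1$. A \emph{family} is an arithmetic circuit $X(\vec x)$ all of
whose values are subsets of $A$. Its \emph{$t$-th layer}, on input $\vec s$,
is $X_t=\set{u\mid\langle t,u\rangle\in X(\vec s)}$. For $a,b\in\bbP$, put
\[
a\boxplus b=a\cPlus b\cPlus\set{1},\qquad
\Mult(a)=\set{u\mid 3v+1\text{ divides }3u+1\text{ for some }v\in a}.
\]

\begin{lemma}\label{lem:layers}
Let $X$, $Y$ be families and $\rho(\vec x)$ an arithmetic circuit. For each of
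the following sets there is a family having that set as its $t$-th layer, for
all $t$ and $\vec s$:
\begin{enumerate}
\item $X_t\cup Y_t$, $X_t\cap Y_t$ and $\cmp{X_t}$;
\item $\rho(\vec s)$, and $\set{v\mid 3v+1\text{ is prime}}$;
\item $X_{t-1}$, taken to be empty if $t=0$;
\item $\Mult(X_t)$;
\item $X_t\boxplus Y_t$;
\item $\set{\min X_t}$, taken to be empty if $X_t$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\emph{i}), use $X\cup Y$, $X\cap Y$ and $A\setminus X$. For (\emph{ii}),
use $(\set{3}\cTimes\rho\cPlus\set{1})\cTimes\Pow_3$ and
$(\Primes\cap\Res_{3,1})\cTimes\Pow_3$. For (\emph{iii}) and (\emph{iv}), use
$\set{3}\cTimes X$ and $X\cTimes\Res_{3,1}$. For (\emph{v}), use
\[
\Bigl(\bigl((X\cPlus Y)\cap(\Res_{3,2}\cTimes\Pow_3)\bigr)
\cPlus(\set{2}\cTimes\Pow_3)\Bigr)\cap A.
\]
Indeed, the last non-zero ternary digit of
$\langle t,u\rangle+\langle t',v\rangle$ is $2$ exactly when $t=t'$, and the
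sum is then $3^t(3(u+v)+2)$. Adding $2\cdot3^{t''}$ makes that digit $1$
exactly when $t''=t$, and the result is then $\langle t,u+v+1\rangle$.
Finally, the set in (\emph{vi}) is $X_t\setminus(X_t\boxplus\N)$.\qed
\end{proof}

Next we supply each layer with a large number.

\begin{lemma}\label{lem:lambda}
For each $t\ge1$ there is a number $\lambda_t$ with
$\langle t,\lambda_t\rangle=2^{3^{t-1}}+1$. There is a family whose $t$-th
layer is $\set{\lambda_t}$ for all $t\ge1$.
\end{lemma}
\begin{proof}
We have $\lambda_1=0$. If $3$ divides $a+1$, then
$a^2-a+1=(a+1)^2-3(a+1)+3\equiv3\pmod 9$. Since $a^3+1=(a+1)(a^2-a+1)$, the
first statement follows by induction. If $3^t$ divides $2^j+1$, then $j>0$,
and $2j$ is a multiple of the order $2\cdot3^{t-1}$ of $2$ modulo $3^t$. So
$j\ge3^{t-1}$. Thus $\lambda_t$ is the least element of the $t$-th layer of
$(\Pow_2\cPlus\set{1})\cap A$, and Lemma~\ref{lem:layers}\,(\emph{vi})
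applies.\qed
\end{proof}

Note that $\lambda_1=\lambda_2=0$ and $\lambda_3=6$. From $t=3$ on, the
sequence is strictly increasing, with $\lambda_t>t$ and
$\lambda_{t+1}=\lambda_t^{3+o(1)}$.

\subsection{The simulation}
For $\vec s\in\bbP^n$, let $\vec s[\ell]$ be the word of length $\ell$ over
$\set{0,1}^n$ whose letters record, for $i=0,\ldots,\ell-1$, which
coordinates of $\vec s$ contain $i$. The next proof uses the prime number
theorem for the progression $1\bmod3$: the number of such primes up to $y$ is
asymptotic to $y/(2\log y)$ (see~\cite{Dav}).

\begin{lemma}\label{lem:tableau}
Let $R$ be a set of words over $\set{0,1}^n$ decidable in polynomial time.
There are a number $d$ and a family $Y$ such that, on every input $\vec s$,
the layers $Y_0,\ldots,Y_d$ are empty and, for $t\ge1$,
\[
Y_{t+d}\ne\emptyset\quad\text{if and only if}\quad\vec s[\lambda_t]\in R.
\]
\end{lemma}
\begin{proof}
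Take a deterministic one-tape machine deciding $R$ in time $\ell^c$ on inputs
of large length $\ell$. We arrange that the input occupies squares
$1,\ldots,\ell$, and that the head starts on the blank square $0$, leaves it
blank, moves right at once, and never returns to it. After halting, the
configuration stays fixed. A \emph{symbol} is the content of a square,
together with the state if the head is there. Number the symbols
$1,\ldots,r$, and call a symbol \emph{rejecting} if it includes the rejecting
state. There is a function $\varphi$ giving the next symbol on a square from
the present symbols on its left neighbour, itself, and its right neighbour.

Choose $k\ge1$ with $3^k>c$, and put $d=k+r+1$. Given $t$, write
\[
\ell=\lambda_t,\qquad w=\lambda_{t+k},\qquad L=\lambda_{t+k+1},
\]
and for each symbol $\gamma$ put
\[
P_\gamma=\set{v\mid\lambda_{t+k+\gamma}<v\le\lambda_{t+k+\gamma+1},\
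3v+1\text{ is prime}},\qquad C_\gamma=\Mult(P_\gamma).
\]
There is a $t_1\ge3$ such that the following hold for all $t\ge t_1$: both
$\ell$ and the running time on inputs of length $\ell$ are at most $w-2$; we
have $w^2\le L$, and hence $L+w+3\le3L$; and $|P_\gamma|\ge3L$ for every
$\gamma$. In particular, $\lambda_{t+d}\ge3L$. For the moment, let
$t\ge t_1$.

Run the machine on $\vec s[\ell]$, and let $z(jw+i)$ be the symbol on square
$i$ at time $j$, for $0\le i<w$. Squares $w-1$ and $w$ are always blank and
unvisited, and so is square $0$ after time $0$. Hence
\begin{equation}\label{eq:rec}
z(p+w+1)=\varphi\bigl(z(p),z(p+1),z(p+2)\bigr)\qquad(p\ge0).
\end{equation}
The input is accepted if and only if none of $z(0),\ldots,z(L)$ is rejecting.
Let $I_\gamma=\set{p\le w\mid z(p)=\gamma}$. For the start symbol this is
$\set{0}$, and for the blank it is $[\ell+1,w]$. For an input letter it is
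$[1,\ell]\cap(\rho(\vec s)\cPlus\set{1})$, where $\rho$ is a Boolean
combination of the variables. For all other symbols it is empty. Define
\begin{align*}
E&=\bigcup_{\gamma\text{ rejecting}}C_\gamma\ \cup\
\bigcup_{\alpha,\beta,\gamma}\Bigl(C_\alpha\cap(C_\beta\boxplus\set{0})\cap
(C_\gamma\boxplus\set{1})\cap
(\cmp{C_{\varphi(\alpha,\beta,\gamma)}}\boxplus\set{w})\Bigr),\\
W&=[\lambda_{t+d}+1,\infty)\setminus
\Bigl((E\boxplus[0,L])\cup
\bigcup_\gamma(\cmp{C_\gamma}\boxplus I_\gamma)\Bigr).
\end{align*}
By Lemmas~\ref{lem:lambda} and~\ref{lem:layers}\,(\emph{iii}), for each
$j\le d$ there is a family with $\set{\lambda_{t+j}}$ in layer $t+d$.
Intervals with these endpoints are obtained from
$\set{a}\boxplus\N=[a+1,\infty)$ by Boolean operations. By
Lemma~\ref{lem:layers}, therefore, a single family has $W$ as its layer
$t+d$, for all $t\ge t_1$ and all $\vec s$.

We claim that $W\ne\emptyset$ if and only if $\vec s[\ell]\in R$. Given
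$u>\lambda_{t+d}$ and $0\le p\le L+w+1$, the number $u-p-1$ is non-negative;
say that $p$ \emph{has colour $\gamma$} if $u-p-1\in C_\gamma$. A position
may have several colours, or none. By the definition of $\boxplus$, we have
$u\in W$ if and only if:
\begin{enumerate}[label=(\alph*)]
\item every $p\le w$ has colour $z(p)$;
\item no $p\le L$ has a rejecting colour;
\item whenever $p\le L$ and $p$, $p+1$, $p+2$ have colours $\alpha$, $\beta$,
$\gamma$, the position $p+w+1$ has colour $\varphi(\alpha,\beta,\gamma)$.
\end{enumerate}
If $u\in W$, then (a), (c) and \eqref{eq:rec} show by induction that every
$p\le L+w+1$ has colour $z(p)$. By (b), the input is accepted.

Conversely, suppose the input is accepted. The sets $P_\gamma$ are disjoint,
and each has more than $L+w+2$ elements. So we may choose distinct numbers
$v_p\in P_{z(p)}$ for $0\le p\le L+w+1$. By the Chinese remainder theorem,
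there is a $u>\lambda_{t+d}$ such that $3v_p+1$ divides $3(u-p-1)+1$ for
each $p$, while $3v+1$ divides $3u+1$ for every other
$v\in\bigcup_\gamma P_\gamma$. All these primes exceed $3L\ge L+w+3$. Each
therefore divides $3m+1$ for only one $m\in[u-L-w-2,u]$. It follows that each
position $p$ has the colour $z(p)$ and no other. So (a)--(c) hold, and the
claim is proved.

Finally, we correct the low layers. Intersecting the family with
$\set{3^{t_1+d}}\cTimes A$ empties the layers below $t_1+d$. For each $t$
with $1\le t<t_1$, the predicate $\vec s[\lambda_t]\in R$ is a Boolean
combination of finitely many predicates $(x_i\cap\set{m})\cTimes\set{0}$. It
is thus defined by an arithmetic circuit $\beta_t$, and we take the union of
the family with the circuits $\beta_t\cPlus\set{3^{t+d}}$.\qed
\end{proof}

A \emph{counting machine} is a deterministic Turing machine which reads $n$
oracles $\vec s$ from read-only tapes, has no other input, and need not halt.
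It \emph{ticks} at each step at which it enters a designated state.

\begin{theorem}\label{thm:sim}
For every counting machine $M$ there is an arithmetic circuit
$\sigma(\vec x)$ such that, for all $\vec s$, the cardinality of
$\sigma(\vec s)$ is the number, finite or infinite, of ticks of $M$ on
$\vec s$. If the first tick occurs at step $j$, then
$\min\sigma(\vec s)>j$.
\end{theorem}
\begin{proof}
Let $R$ consist of the words of length $\lambda_t$, for $t\ge3$, such that
$M$ ticks at step $t-2$ when its oracles begin with that word. This makes
sense because $\lambda_t>t$. The length of a word determines $t$, and $R$ is
decidable in polynomial time. Take the family $Y$ of
Lemma~\ref{lem:tableau}, and let $\sigma$ retain the least element of each
layer, by Lemma~\ref{lem:layers}\,(\emph{vi}). Then $\sigma(\vec s)$ consists
of one number of the form $\langle j+2+d,u\rangle$ for each step $j$ at which
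$M$ ticks.\qed
\end{proof}

We can now answer the question on growth raised after Theorem~11
of~\cite{PD}.

\begin{corollary}\label{cor:growth}
For every computable $f:\N\to\N$ there are an arithmetic circuit $\sigma$ and
a function $g\ge f$ such that $\sigma(\set{m})=\set{g(m)}$ for all $m$.
\end{corollary}
\begin{proof}
Let $M$ find the least element $m$ of its oracle, compute $f(m)$, wait for
$f(m)$ steps, tick once, and halt.\qed
\end{proof}

\section{Arithmetic circuits with $\Card$}\label{sec:card}
\subsection{Defining the maximum}
\begin{theorem}\label{thm:max}
$\Max$ and $\Down$ are $(\cPlus,\cTimes,\Card)$-definable. For $\Max$, a
single $\Card$-gate suffices.
\end{theorem}
\begin{proof}
Let $M$ scan its oracle $s$ and, on finding an element $a$, tick until it has
ticked $a$ times in all. If $s$ is finite and non-empty, $M$ ticks $\max s$
times; if $s$ is infinite, it ticks infinitely often. With $\sigma$ as in
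Theorem~\ref{thm:sim},
\[
\Max(x)=\Card(\sigma(x))\cap(x\cTimes\set{0}\cPlus\N),
\]
where the second term takes care of $x=\emptyset$. For $\Down$, apply
(F4).\qed
\end{proof}

By (F4) and Corollary~\ref{cor:top}, therefore, $\Down$ and $\Max$ are
equivalent over arithmetic circuits, and $\Card$ is strictly stronger than
both.

\subsection{The definable predicates and number-valued functions}
A function or relation with arguments $\vec s\in\bbP^n$ and $i,j\in\N$ is
\emph{computable} if it is computed by an oracle machine that always halts.
As usual, a subset of $\bbP^n$ is $\Sigma^0_1$ if it has the form
$\set{\vec s\mid\exists i\,R(\vec s,i)}$, and $\Sigma^0_2$ if it has the form
$\set{\vec s\mid\exists i\,\forall j\,R(\vec s,i,j)}$, with $R$ computable.
Let $\cB_1$ and $\cB_2$ be the Boolean algebras generated by these two
classes. We identify a predicate with the set on which it is true. A function
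$f:\bbP^n\to\N$ is \emph{limit computable on} $D$ if
$f(\vec s)=\lim_j g(\vec s,j)$ for all $\vec s\in D$, with $g$ computable.

\begin{lemma}\label{lem:upper}
Let $\tau$ be a $(\cPlus,\cTimes,\Card)$-circuit. There is a partition of
$\bbP^n$ into finitely many sets $D\in\cB_2$, each with a computable function
$\theta$ whose values are finite sets, such that for every $\vec s\in D$,
\[
\theta(\vec s,j)=\tau(\vec s)_{|j}\qquad\text{for all sufficiently large }j.
\]
If $\tau$ has no $\Card$-gate, the sets $D$ may be taken in $\cB_1$, and the
equation may be required for all $j$.
\end{lemma}
\begin{proof}
Replace $\cTimes$ by $\circ$ and $\varepsilon$, and argue by induction.
Variables and constants are immediate. For $\cPlus$, $\circ$ and the Boolean
operations, pass to a common refinement of the partitions and use (F2).

Now let $D$ and $\theta$ belong to $\tau$. For $\vec s\in D$, the set
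$\tau(\vec s)$ is empty if and only if $\theta(\vec s,j)$ is empty for all
large $j$. This is a $\Sigma^0_2$ condition. In the absence of $\Card$, we
may say ``for all $j$'', which is the negation of a $\Sigma^0_1$ condition.
Splitting $D$ accordingly makes $\varepsilon(\tau)$ constant on each part.
Likewise, $\tau(\vec s)$ is finite if and only if
$\theta(\vec s,j)=\theta(\vec s,j+1)$ for all large $j$, again a $\Sigma^0_2$
condition. Where it holds, the function $\set{|\theta(\vec s,j)|}_{|j}$
serves for $\Card(\tau)$. On the rest of $D$, $\Card(\tau)$ is constantly
$\N$.\qed
\end{proof}

\begin{theorem}\label{thm:pred}
\begin{enumerate}
\item A predicate is definable by an arithmetic circuit if and only if it
belongs to $\cB_1$.
\item Let $o$ be any of $\Fin$, $\Down$, $\Max$, $\Card$. A predicate is
$(\cPlus,\cTimes,o)$-definable if and only if it belongs to $\cB_2$.
\end{enumerate}
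\end{theorem}
\begin{proof}
If $o$ is $\Down$, $\Max$ or $\Card$, then
$\Fin(x)=\set{0}\cTimes\cmp{o(x)}$. By this and Theorem~\ref{thm:max}, it is
enough in (\emph{ii}) to prove necessity for $\Card$ and sufficiency for
$\Fin$.

Necessity follows from Lemma~\ref{lem:upper}. On each set $D$, the predicate
is true if and only if $0\in\theta(\vec s,j)$ for all large $j$; in case
(\emph{i}), if and only if $0\in\theta(\vec s,0)$.

For sufficiency, note that the definable predicates are closed under Boolean
combinations. To define $\exists i\,R(\vec s,i)$, let $M$ search for $i$ and
tick on finding one, and take $\sigma\cTimes\set{0}$, with $\sigma$ as in
Theorem~\ref{thm:sim}. To define $\exists i\,\forall j\,R(\vec s,i,j)$, let
$M$ consider $i=0,1,\ldots$ in turn. It searches for a $j$ falsifying
$R(\vec s,i,j)$ and, on finding one, ticks and passes to the next $i$. Then
take $\Fin(\sigma)$.\qed
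\end{proof}

\begin{theorem}\label{thm:num}
Let $f:\bbP^n\to\N$. The set-function $\vec s\mapsto\set{f(\vec s)}$ is
$(\cPlus,\cTimes,\Card)$-definable if and only if $\bbP^n$ can be partitioned
into finitely many sets in $\cB_2$, on each of which $f$ is limit computable.
\end{theorem}
\begin{proof}
If the function is definable, then on each set $D$ of Lemma~\ref{lem:upper}
we have $f(\vec s)=\lim_j\min(\theta(\vec s,j)\cup\set{j})$.

For the converse, by Theorem~\ref{thm:pred} and (F3) it suffices to find, for
each set $D$ of the partition, a circuit that is correct on $D$. Let
$f(\vec s)=\lim_jg(\vec s,j)$ there. Let $M_1$ tick once for each $j$ with
$g(\vec s,j+1)\ne g(\vec s,j)$. Let $M_2$, with oracles $\vec s$ and $y$,
find $c=\min y$, compute $g(\vec s,0),g(\vec s,1),\ldots$ until the value has
changed $c$ times, and then tick as many times as the current value. If
$\sigma_1$ and $\sigma_2$ are the corresponding circuits, then
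\[
\Card\bigl(\sigma_2(\vec s,\Card(\sigma_1(\vec s)))\bigr)=\set{f(\vec s)}
\]
for all $\vec s\in D$.\qed
\end{proof}

\begin{corollary}\label{cor:finite}
Regard finite sets as given by lists of their elements.
\begin{enumerate}
\item For every computable $f:Q\to\N$, some $(\cPlus,\cTimes,\Card)$-circuit
has the value $\set{f(s)}$ on every $s\in Q$.
\item For every computable $F:Q\to Q$, some
$(\cPlus,\cTimes,\Card,\Shove)$-circuit has the value $F(s)$ on every
$s\in Q$.
\end{enumerate}
\end{corollary}
\begin{proof}
The set $Q$ is $\Sigma^0_2$, and $f(s)=\lim_jf(s_{|j})$ on $Q$. So
(\emph{i}) follows from Theorem~\ref{thm:num}, on extending $f$ by $0$.

For (\emph{ii}), let $t=F(s)$, $a=\min t$ and $b=\max t$, with $a=b=0$ if $t$
is empty. Choose the least $c\ge b$ such that $[b+1,c]$ contains exactly
$|t|$ primes, and match these in increasing order with the elements of $t$.
Let $u$ be least such that, for each $e\in t$, the prime matched with $e$
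divides $u+e$. Each of these primes divides only one member of $[u,u+b]$, so
\[
t=\Shove\Bigl(\bigl((\Primes\cap[b+1,c])\cTimes\N\bigr)\cap[u,u+b]\Bigr)
\cPlus\set{a}.
\]
The numbers $a$, $b$, $c$, $u$ and $u+b$ are computable from $s$. By
(\emph{i}), their singletons, and hence the two intervals, are given by
circuits.\qed
\end{proof}

\section{Conclusion}\label{sec:concl}
We have determined which gates must be added to the continuous functions and
the predicates in order to define $\Down$, $\Max$, $\Card$ and $\Shove$. The
first two require exactly a rough gate. The third requires, in addition, an
infinite cluster set, and the last requires exactly an uncountable one.

We have also completed the comparison of $\Down$, $\Max$ and $\Card$ begun by
Pratt-Hartmann and D\"untsch. Over additive circuits, $\Card$ is incomparable
with each of the other two; over arithmetic circuits, it is strictly stronger
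than both. Arithmetic circuits define exactly the Boolean combinations of
$\Sigma^0_1$ predicates, and any one of the three gates raises this to
$\Sigma^0_2$. With $\Card$, they define exactly those number-valued functions
that are limit computable on each of finitely many pieces from $\cB_2$.

Two problems are not resolved here. We have not characterized the definable
functions with arbitrary sets as values, a task which includes describing the
sets defined by variable-free arithmetic circuits. Nor have we characterized
the number-valued functions definable without $\Card$;
Corollary~\ref{cor:growth} shows only that no computable bound limits their
growth.

\end{document}
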